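# Optimal preconditioning of the smectic density equation for arbitrary bounded order tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density variation of a smectic A liquid crystal satisfies a positive-definite fourth-order equation whose low-energy modes oscillate with a large wavenumber $q$. We construct a preconditioner for its $C^0$ interior penalty discretization, in two and three dimensions, that is applied in a linear number of operations and built in a nearly linear number. Its condition number is independent of the mesh size, the wavenumber and the material constants. The order tensor need only be bounded and measurable, so defects of every kind are allowed. The analysis rests on a new rigidity theorem: on a convex domain of size $L\gg 1/q$, the third eigenvalue of the smectic operator is at least $cq/L^3$, whatever the order tensor. This rate is sharp.

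## 1 Introduction

Several continuum models of smectic A liquid crystals describe the layers by a real density variation $u$ [2, 22, 26]. They couple $u$ to the molecular orientation through the energy density $B|\nabla\nabla u+q^2\boldsymbol Tu|^2$, where $2\pi/q$ is the layer spacing. Here $\boldsymbol T=\vec\nu\otimes\vec\nu$ for a unit director $\vec\nu$, or $\boldsymbol T=\boldsymbol Q+I_d/d$ for a symmetric traceless $\boldsymbol Q$. In both cases $\boldsymbol T$ is symmetric with unit trace. The basic linear problem is

$$\min_u\ \frac B2\int_\Omega|\nabla\nabla u+q^2\boldsymbol Tu|^2+\frac m2\int_\Omega u^2-\int_\Omega fu,\tag{1.1}$$

whose Euler–Lagrange equation is the smectic density equation,

$$B\,\nabla\cdot\nabla\cdot(\nabla\nabla u+q^2\boldsymbol Tu)+Bq^2\,\boldsymbol T:(\nabla\nabla u+q^2\boldsymbol Tu)+mu=f.\tag{1.2}$$

Farrell, Hamdan and MacLachlan [11] analyzed three finite-element methods for (1.2). They observed that plane waves are nearly annihilated by the operator, and likened it to the indefinite Helmholtz operator. They also left open whether the $C^0$ interior penalty (C0IP) system admits effective linear solvers. The simulations in [26] used sparse direct solvers, whose cost for $N$ unknowns grows like $N^2$ in three dimensions. A preconditioner that ignores the plane waves only gives a condition number bound of order $1+Bq^4/m$. Moreover, in applications $\boldsymbol T$ is itself an unknown, with defects, so a solver should not rely on its smoothness or on a globally defined phase.

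We answer the question affirmatively, with no regularity assumption on $\boldsymbol T$. There are two main results.

* **Theorem 1.** On a convex domain of size $L\gg1/q$, the form $\|\nabla\nabla u+q^2\boldsymbol Tu\|^2$ has at most two eigenvalues below $cq/L^3$, uniformly over all bounded symmetric $\boldsymbol T$ of unit trace. The rate cannot be improved, even for director fields and even if two is replaced by any fixed number.
* **Theorem 2.** The C0IP system has a preconditioner whose condition number is bounded independently of $h$, $q$, $B$ and $m$, and depends on $\boldsymbol T$ only through $\|\boldsymbol T\|_\infty$. It is applied in $O(N)$ operations and built in $O(N\log(2+Bq^4/m)+q^{d+\epsilon})$.

Theorem 1 separates (1.2) from Helmholtz problems, since $\|\Delta u+q^2u\|^2$ has an infinite-dimensional kernel on every domain. It implies that a patch $R$ wavelengths wide needs only about $R^{d/3}$ coarse functions. Dense blocks of that size cost $R^{2d/3}$ to apply and $R^d$ to compute, which is just within the budget of an optimal method.

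Earlier numerical analysis of these models concerns discretization [11, 15, 25]. For fourth-order problems without the oscillatory terms, multigrid and related preconditioners are well developed [7, 10, 27]. Wave-ray multigrid [5] treats plane-wave error components of the Helmholtz equation through prescribed rays. Connection Laplacians with unitary weights can be solved in nearly linear time [19], but the first-order system underlying (1.2) is not unitary.

Our algorithm uses coarse spaces from local eigenproblems [9, 23] and the algebraic multilevel iteration of [1]. These tools were first combined, to our knowledge, by Willems [24]; see also [3]. In such methods convergence is largely built into the construction, while the cost depends on how many local eigenvectors are retained. Our contribution is to bound that number at every scale, and to arrange the coarsening so that the bound survives the recursion. We know of no earlier solver for (1.2) that is provably robust in $q$ at nearly linear cost.

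Section 2 collects standard tools. Section 3 proves the rigidity theorem and its sharpness. Section 4 constructs and analyzes the preconditioner, and Section 5 discusses the scope of the results.

## 2 Preliminaries

**Assumptions.** The domain $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded Lipschitz polytope. The constants $q\ge1$ and $B,m>0$ are arbitrary. The tensor $\boldsymbol T$ is measurable, and almost everywhere

$$\boldsymbol T=\boldsymbol T^\top,\qquad\operatorname{tr}\boldsymbol T=1,\qquad|\boldsymbol T|\le\mu .\tag{2.1}$$

The meshes $\mathcal T_0,\dots,\mathcal T_J$ are nested, conforming and simplicial. Each simplex of $\mathcal T_i$ has diameter at most $h_i=2^{-i}h_0$ and contains a ball of radius $\gamma h_i$, and $h=h_J$. The sets $\Gamma_1\subset\Gamma_0\subset\partial\Omega$ are unions of faces of $\mathcal T_0$, possibly empty. We impose $u=0$ on $\Gamma_0$ and $\nabla u=0$ on $\Gamma_1$; the other boundary conditions are natural.

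Let $V_i$ be the space of continuous piecewise polynomials of degree $p\ge2$ on $\mathcal T_i$ that vanish on $\Gamma_0$, and let $N=\dim V_J$. Constants $c,C$, and those implied by $\simeq$, depend only on $\Omega,\mathcal T_0,\gamma,p,\mu$ unless a subscript indicates otherwise. We write $\|\cdot\|_D$ for the $L^2(D)$ norm and $\mathbb B_s(y)$ for a ball. Quadratic forms are identified with their matrices.

A *region* of $\mathcal T_i$ is a union $\omega$ of its simplices. Let $V_i(\omega)$ be the space of restrictions to $\omega$, and put

$$\mathcal J_{i,\omega}(u)=h_i^{-1}\sum_e\|[\![\nabla u]\!]\|_e^2,\qquad|u|_{i,\omega}^2=\sum_{\tau\subset\omega}\|\nabla\nabla u\|_\tau^2+\mathcal J_{i,\omega}(u).$$

Here $\tau$ runs over simplices of $\mathcal T_i$. The faces $e$ are those shared by two simplices in $\omega$, together with those in $\Gamma_1\cap\omega$, where the jump is the trace.

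**Lemma 1** (Weighted Poincaré inequality [4, 8, 16]). *Let $D$ be convex, with $\mathbb B_{\gamma L}(x_0)\subset D\subset\mathbb B_L(x_0)$. If $g\in H^1(D)$ has mean $\bar g$, then $\|g-\bar g\|_D\le C\|\operatorname{dist}(\cdot,\partial D)\nabla g\|_D$, with $C$ depending only on $\gamma$ and $d$.*

**Lemma 2.** *Let $K\in\mathcal T_{i'}$, $H=h_{i'}$, $i\ge i'$ and $u\in V_i(K)$.*

*(a) There is $W\in H^1(K)^d$, depending linearly on $u$, with*
$$h_i^{-2}\|\nabla u-W\|_K^2+\sum_{\tau\subset K}\|\nabla\nabla u-\nabla W\|_\tau^2\le C\mathcal J_{i,K}(u).$$

*(b) If $\Pi u$ is the affine interpolant at the vertices of $K$, then*
$$H^{d/2-2}\|u-\Pi u\|_{L^\infty(K)}+H^{-1}\|\nabla(u-\Pi u)\|_K+H^{-1/2}\|\nabla(u-\Pi u)\|_{\partial K}\le C|u|_{i,K}.$$

*Proof.* Part (a) is the standard estimate for nodal averaging [18], applied to $\nabla u$. For (b), let $\ell$ be affine, with gradient equal to the mean of $W$ and $\ell=u$ at one point. Apply inverse estimates to $\nabla u-W$, and the Sobolev and trace inequalities to $W-\nabla\ell$. Since $d<4$, this gives
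$$\|\nabla(u-\ell)\|_{L^4(K)}\le CH^{1-d/4}|u|_{i,K},\qquad\|\nabla(u-\ell)\|_{\partial K}\le CH^{1/2}|u|_{i,K}.$$
Morrey's inequality gives $\|u-\ell\|_{L^\infty(K)}\le CH^{2-d/2}|u|_{i,K}$. Finally, $u-\Pi u=(u-\ell)-\Pi(u-\ell)$. ∎

**Lemma 3** (Fictitious space lemma [21]). *Let $A,S$ be positive-definite forms on $X$, let $A'$ be one on $X'$, and let $P:X'\to X$ be linear. Suppose that $A\le c_1S$, that $A(Py)\le c_1A'(y)$ for all $y$, and that each $x$ admits a $y$ with $S(x-Py)+A'(y)\le c_0A(x)$. Then*
$$c_0^{-1}A^{-1}\le S^{-1}+P(A')^{-1}P^\top\le2c_1A^{-1}.$$

An *$\varepsilon$-inverse* of $A$ is a symmetric operator $\mathcal C$ with $\|I-\mathcal CA\|_A\le\varepsilon$. Given a preconditioner with condition number $\varkappa$, $n$ Chebyshev steps produce a $2e^{-2n/\sqrt\varkappa}$-inverse.

**Lemma 4** (Algebraic multilevel iteration [1]). *Suppose that $(A_j,S_j,A_{j+1},P_j)$ satisfy Lemma 3 for $0\le j<j_*$, with common constants $c_0,c_1$. Let $w_j$ be the cost of applying $A_j$, $P_j$, $P_j^\top$ and a $\frac12$-inverse of $S_j$. Let $w_{j_*}$ be the cost of a $\frac12$-inverse of $A_{j_*}$. Then $A_0$ has a $\frac12$-inverse of cost $C\sum_jn_*^{j+1}w_j$, where $n_*=\lceil\sqrt{6c_0c_1}\rceil$.*

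*Proof.* Replacing $S_j^{-1}$ and $A_{j+1}^{-1}$ by $\frac12$-inverses gives a preconditioner for $A_j$ with condition number at most $6c_0c_1$. Then $n_*$ Chebyshev steps give a $\frac12$-inverse of $A_j$. Induct downwards in $j$. ∎

## 3 Continuum Analysis

We let the gradient be an independent variable $w$. This makes the result applicable to nonconforming functions.

**Theorem 1.** *There are $c,\rho_0>0$, depending only on $\gamma,\mu,d$, with the following property. Let $D$ be convex with $\mathbb B_{\gamma L}(x_0)\subset D\subset\mathbb B_L(x_0)$, let $qL\ge\rho_0$, and let $\boldsymbol T$ satisfy (2.1) in $D$. Then every three-dimensional subspace of $H^1(D)^{1+d}$ contains a nonzero $(u,w)$ with*

$$\|\nabla w+q^2\boldsymbol Tu\|_D^2+q^2\|\nabla u-w\|_D^2\ \ge\ \frac c{(qL)^3}\left(q^4\|u\|_D^2+q^2\|w\|_D^2\right).\tag{3.1}$$

*In particular, the third eigenvalue of $\|\nabla\nabla u+q^2\boldsymbol Tu\|_D^2$ on $H^2(D)$, relative to $\|u\|_D^2$, is at least $cq/L^3$.*

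By rescaling, we take $q=1$, $x_0=0$ and $L=\rho$ in the rest of this section. For $U=(u,w)$, define the residual $r\ge0$ by
$$r^2=|\nabla w+\boldsymbol Tu|^2+|\nabla u-w|^2 .$$
Then $|\nabla U|\le C(r+|U|)$ pointwise.

A *plane wave* is a function $\varphi=a\sin(\vec\nu\cdot x-t)$ with $a,t\in\mathbb R$ and $|\vec\nu|=1$. For a scalar function $v$, write $\hat v=(v,\nabla v)$. For a plane wave, $|\hat\varphi|=|\nabla\hat\varphi|=|a|$ everywhere. We measure the distance to plane waves by
$$\mathsf d_s(U,y)=\min_\varphi\|U-\hat\varphi\|_{H^1(\mathbb B_s(y))},$$
and omit $y$ when $y=0$.

The trace condition makes $u$ an approximate solution of the Helmholtz equation. Boundedness of $\boldsymbol T$ makes the Hessian small where $u$ is small. The next two lemmas show that these two facts alone force $u$ to be close to a plane wave.

**Lemma 5.** *If $\Delta v+v=0$ and $|\nabla\nabla v|\le\mu|v|$ in $\mathbb B_5$, then $v$ is a plane wave.*

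*Proof.* The mean of $v$ over the sphere of radius $s$ is $v(0)J_0(s)$ if $d=2$, and $v(0)\sin(s)/s$ if $d=3$. Hence $v$ has a zero $x_1\in\mathbb B_4$. If $\nabla v(x_1)=0$, Gronwall's inequality along rays gives $v\equiv0$.

Otherwise, near $x_1$ the zero set is a smooth hypersurface on which $\nabla\nabla v=0$. So $\nabla v$ equals a constant vector $a\vec\nu$ on it, and the hypersurface is a piece of a plane orthogonal to $\vec\nu$. There $v$ has the same Cauchy data as $a\sin(\vec\nu\cdot(x-x_1))$. The two functions agree by Holmgren's theorem and analyticity. ∎

**Lemma 6.** *For each $\kappa\in(0,1]$ there is $C_\kappa$ such that, for all $\eta\in(0,1]$ and all $v\in H^2(\mathbb B_5)$ with $\Delta v+v=0$,*
$$\mathsf d_4(\hat v)\le\kappa\,\mathsf d_5(\hat v)+C_\kappa\Big(\eta\|\hat v\|_{H^1(\mathbb B_5)}+\eta^{-1/2}\big\|(|\nabla\nabla v|-\mu|v|)_+\big\|_{\mathbb B_5}\Big).$$

*Proof.* Suppose not. Then there are $v_n$ and $\eta_n$ with $\|\hat v_n\|_{H^1(\mathbb B_5)}=1$ and

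$$\varepsilon_n:=\mathsf d_4(\hat v_n)>\kappa\,\mathsf d_5(\hat v_n)+n\big(\eta_n+\eta_n^{-1/2}\delta_n\big),\qquad\delta_n=\big\|(|\nabla\nabla v_n|-\mu|v_n|)_+\big\|_{\mathbb B_5}.\tag{3.2}$$

As $\varepsilon_n\le1$, both $\eta_n$ and $\delta_n$ tend to zero. We pass to subsequences freely. By interior estimates, $v_n$ converges in $C^\infty_{\rm loc}(\mathbb B_5)$, and by Lemma 5 the limit is a plane wave. Hence $\varepsilon_n\to0$.

By (3.2), $v_n=\varphi_n+\varepsilon_ng_n$, where $\varphi_n$ is a plane wave and $\|\hat g_n\|_{H^1(\mathbb B_5)}\le1/\kappa$. Rotate coordinates for each $n$, and write $x=(x_1,x')$, so that $\varphi_n=a_n\sin(x_1-t_n)$ with $|t_n|\le\pi/2$. Then $t_n\to t$, and $a_n\to a\ne0$ by the normalization. The $g_n$ solve the Helmholtz equation, so they converge in $C^\infty_{\rm loc}(\mathbb B_5)$ to a solution $g$.

For large $n$ and $|x'|\le1$, the function $v_n(\cdot,x')$ has a zero $\xi_n(x')$, which is continuous in $x'$ and tends uniformly to $t$. On the slab
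$$Z_n=\{|x_1-\xi_n(x')|<\eta_n,\ |x'|<1\}$$
we have $|v_n|\le C\eta_n$, and $|Z_n|\simeq\eta_n$. The operator $\mathcal Lv=\nabla\nabla v+v\,\vec e_1\otimes\vec e_1$ annihilates $\varphi_n$, so $\varepsilon_n\mathcal Lg_n=\mathcal Lv_n$. Therefore, by (3.2),
$$\frac1{|Z_n|}\int_{Z_n}|\mathcal Lg_n|^2\le\frac C{\varepsilon_n^2}\Big(\eta_n^2+\frac{\delta_n^2}{\eta_n}\Big)\le\frac C{n^2}.$$

Thus $\mathcal Lg=0$ on $\{x_1=t,\ |x'|<1\}$. On this set $g$ is affine and $\partial_1g$ is constant. By Holmgren's theorem and analyticity,
$$g=(b_0+b\cdot x')\cos(x_1-t)+b_1\sin(x_1-t)$$
for some $b_0,b_1\in\mathbb R$ and $b\in\mathbb R^{d-1}$.

Let $\vec\nu_n$ be the unit vector in the direction of $(1,\varepsilon_nb/a_n)$. By Taylor expansion, in $C^2(\overline{\mathbb B_4})$,
$$(a_n+\varepsilon_nb_1)\sin\big(\vec\nu_n\cdot x-t_n+\varepsilon_nb_0/a_n\big)=\varphi_n+\varepsilon_ng+o(\varepsilon_n)=v_n+o(\varepsilon_n).$$
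The left side is a plane wave, so $\mathsf d_4(\hat v_n)=o(\varepsilon_n)$. This contradicts the definition of $\varepsilon_n$. ∎

**Lemma 7.** *For $\kappa,\eta\in(0,1]$ and $U\in H^1(\mathbb B_6)^{1+d}$,*
$$\mathsf d_4(U)\le\kappa\,\mathsf d_6(U)+C_\kappa\big(\eta\|U\|_{\mathbb B_6}+\eta^{-1/2}\|r\|_{\mathbb B_6}\big).$$

*Proof.* Put $\boldsymbol F=\nabla w+\boldsymbol Tu$. Since $\operatorname{tr}\boldsymbol T=1$,
$$\Delta u+u=\nabla\cdot(\nabla u-w)+\operatorname{tr}\boldsymbol F\quad\text{in }\mathbb B_6.$$
Extend $\nabla u-w$ and $\boldsymbol F$ by zero, and convolve the right side with a real fundamental solution. This gives $\tilde u$ with $\|\tilde u\|_{H^1(\mathbb B_6)}\le C\|r\|_{\mathbb B_6}$, such that $v=u-\tilde u$ solves the Helmholtz equation in $\mathbb B_6$.

Consider $\zeta=w-\nabla v=(w-\nabla u)+\nabla\tilde u$. Its divergence is $\operatorname{tr}\boldsymbol F-\tilde u$. Because $\boldsymbol T$ is symmetric, the antisymmetric parts of $\nabla\zeta$ and $\boldsymbol F$ coincide. The interior div–curl estimate therefore gives
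$$\|U-\hat v\|_{H^1(\mathbb B_5)}\le C\|r\|_{\mathbb B_6}.$$
Also,
$$(|\nabla\nabla v|-\mu|v|)_+\le|\nabla\nabla v+\boldsymbol Tv|\le|\boldsymbol F|+|\nabla\zeta|+\mu|\tilde u|.$$
Apply Lemma 6 to $v$, and use $|\nabla U|\le C(r+|U|)$. ∎

**Lemma 8.** *For $y\in\mathbb Z^d$ and $U\in H^1(\mathbb B_{11}(y))^{1+d}$,*
$$\mathsf d_6(U,y)^2\le C\sum_{y'\in\mathbb Z^d,\ |y'-y|\le7}\mathsf d_4(U,y')^2 .$$

*Proof.* Along any line, a difference $g$ of two plane waves solves $(\partial^2+\alpha^2)(\partial^2+\alpha'^2)g=0$ with $|\alpha|,|\alpha'|\le1$. So $g$ is bounded on $\mathbb B_{21}(x)$ in terms of its derivatives of order at most three at $x$. Interior estimates for the Helmholtz equation then give $\|\hat g\|_{H^1(\mathbb B_{20}(x))}\le C\|g\|_{\mathbb B_1(x)}$.

Apply this to the best approximations of $U$ on the balls $\mathbb B_4(y')$, for neighbouring lattice points $y'$. It follows that all these plane waves differ, on $\mathbb B_{11}(y)$, by an amount controlled by the right side. The balls cover $\mathbb B_6(y)$, which proves the claim. ∎

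We now show that a function with small residual has nearly constant amplitude $|U|$. The quantity $|U|^2$ is the $P$-function of Modica [20]. Passing from local to global estimates with a distance weight is familiar from geometric rigidity [12].

*Proof of Theorem 1.* Take $\rho_0=80/\gamma$. Put $t=20/(\gamma\rho)\le\frac14$ and $D'=(1-t)D$. By convexity, $D'+\mathbb B_{20}\subset D$.

*Step 1: no concentration at the boundary.* For almost every $x\in D$, apply Gronwall's inequality to $s\mapsto U(sx)$ on $[1-t,1]$. Since $\rho t=20/\gamma$,
$$|U(x)|\le C\Big(|U((1-t)x)|+\rho\int_{1-t}^1r(sx)\,ds\Big).$$
Squaring and integrating gives

$$\|U\|_D\le C\big(\|U\|_{D'}+\|r\|_D\big).\tag{3.3}$$

*Step 2: summing the local estimates.* Let $\varpi(x)=\operatorname{dist}(x,\mathbb R^d\setminus D')$. Let $Y$ be the set of lattice points within distance one of $D'$, and define
$$\Sigma(U)=\sum_{y\in Y}(1+\varpi(y))^2\,\mathsf d_4(U,y)^2 .$$
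If $|y-y'|\le7$, then $1+\varpi(y)\le8(1+\varpi(y'))$. Points $y'\notin Y$ have $\varpi(y')=0$, and for them we use $\mathsf d_4(U,y')\le\|U\|_{H^1(\mathbb B_4(y'))}$. Lemmas 7 and 8 give
$$\Sigma\le C\kappa^2\big(\Sigma+\|U\|_D^2+\|r\|_D^2\big)+C_\kappa\rho^2\big(\eta^2\|U\|_D^2+\eta^{-1}\|r\|_D^2\big).$$
Given $\delta>0$, first choose $\kappa$ small, and then take $\eta$ to be a small multiple of $1/\rho$. We obtain

$$\Sigma(U)\le\delta^2\|U\|_D^2+C_\delta\,\rho^3\|r\|_D^2\qquad\text{for every }\delta>0.\tag{3.4}$$

*Step 3: the amplitude.* Write $U=\hat\varphi+V$, where $\varphi$ is a plane wave. If $\varphi\neq0$, then $\hat\varphi\cdot\partial_i\hat\varphi=0$, so wherever $U\ne0$,
$$\partial_i|U|=\frac U{|U|}\cdot\partial_iV+\Big(\frac U{|U|}-\frac{\hat\varphi}{|\hat\varphi|}\Big)\cdot\partial_i\hat\varphi .$$
The bracket has length at most $2|V|/|\hat\varphi|$. Hence $|\nabla|U||\le|\nabla V|+2|V|$, which also holds if $\varphi=0$. Thus $\|\nabla|U|\|_{\mathbb B_4(y)}\le C\mathsf d_4(U,y)$. If $\bar a$ is the mean of $|U|$ over $D'$, Lemma 1 gives

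$$\big\||U|-\bar a\big\|_{D'}^2\le C\|\varpi\nabla|U|\|_{D'}^2\le C\,\Sigma(U).\tag{3.5}$$

*Step 4: at most two modes.* Suppose the theorem fails. Then there is a sequence of domains, tensors and three-dimensional spaces $E$ such that $\rho^3\|r\|_D^2\le o(1)\|U\|_D^2$ for all $U\in E$. By (3.3), $\|U\|_D\le C\|U\|_{D'}$ on $E$.

Give $E$ the norm $|D'|^{-1/2}\|U\|_{D'}$. For a unit vector $U$, (3.4) gives $\Sigma(U)=o(1)|D'|$. Then (3.5) gives $\bar a=1+o(1)$, and so
$$\Sigma(U)+\big\||U|-1\big\|_{D'}^2=o(1)|D'|.$$

Choose an orthonormal basis $U_1,U_2,U_3$, and consider the six unit vectors $U_i$ and $(U_i+U_j)/\sqrt2$, $i<j$. At least $c|D'|$ lattice points $y$ satisfy $\mathbb B_4(y)\subset D'$. By averaging, one of them satisfies
$$\mathsf d_4(U,y)+\big\||U|-1\big\|_{\mathbb B_4(y)}=o(1)$$
for all six vectors at once. Translate this point to the origin and pass to a subsequence. Then $U_i\to\hat\varphi_i$ in $H^1(\mathbb B_4)$, where each $\varphi_i$ and each $(\varphi_i+\varphi_j)/\sqrt2$ is a plane wave of unit amplitude.

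By polarization, the vectors $\hat\varphi_i(0)$ are orthonormal. Since distinct exponentials are linearly independent, $\varphi_i+\varphi_j$ can be a plane wave only if the two directions agree up to sign. So the three vectors $\hat\varphi_i(0)$ lie in a single two-dimensional space $\mathbb R\times\mathbb R\vec\nu$, which is impossible. ∎

A slowly modulated plane wave has Rayleigh quotient of order $q^2/L^2$, so one might expect that rate in Theorem 1. The next result shows that the weaker rate $q/L^3$ is the true one.

**Proposition 1.** *Let $n\ge1$, $D=(0,L)^d$ and $qL\ge2\pi$. There are a measurable unit vector field $\vec\nu$ and an $n$-dimensional subspace of $H^2(D)$ on which*
$$\|\nabla\nabla u+q^2\vec\nu\otimes\vec\nu\,u\|_D^2\le C_n\,qL^{-3}\|u\|_D^2 .$$

*Proof.* Let $q=1$. Divide $D$ into $n$ equal strips in the $x_2$ direction. On each strip take $u=g(x_2)\sin x_1$, where $g$ is $s^2(1-s)^2$ rescaled from $(0,1)$ to the strip, and extend $u$ by zero. These $n$ functions lie in $H^2(D)$ and have disjoint supports.

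Put $\theta=-(g'/g)\cot x_1$. Take $\vec\nu=(\vec e_1+\theta\vec e_2)/\sqrt{1+\theta^2}$ where $|\theta|\le1$, and $\vec\nu=\vec e_1$ elsewhere. Let $\boldsymbol F=\nabla\nabla u+\vec\nu\otimes\vec\nu\,u$.

Where $|\theta|\le1$, the terms linear in $\theta$ cancel the mixed derivative, and $|\boldsymbol F|\le|g''|+C\theta^2|u|$. Over one period in $x_1$,
$$\int_{|\theta|\le1}\theta^4u^2\,dx_1\le\frac{g'^4}{g^2}\int_{|\cot x_1|\le g/|g'|}\cot^2x_1\,dx_1\le C\frac{|g'|^3}g .$$
The set where $|\theta|>1$ has length at most $C|g'|/g$ per period, and there $|\boldsymbol F|\le C(|g'|+|g''|)$. The mean of $|\boldsymbol F|^2$ over a period is therefore at most $C(|g'|^3/g+|g''|^2)\le C_nL^{-3}$. The mean of $u^2$ over the strip is bounded below by a positive constant, and the claim follows. ∎

**Remark 1.** The trace condition cannot simply be dropped. For $\boldsymbol T=0$, the $n$th eigenvalue is at most $C_nL^{-4}$, however large $q$ is.

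## 4 Discrete Analysis

### 4.1 The discretization and the main result

Let $\beta=m/B$, and let $F(u)=\nabla\nabla u+q^2\boldsymbol Tu$, computed on each $\tau\in\mathcal T_J$. For a region $\omega$, set
$$\mathcal E_\omega(u)=\sum_{\tau\subset\omega}\|F(u)\|_\tau^2+\mathcal J_{J,\omega}(u)+\beta\|u\|_\omega^2 .$$
We omit the subscript when $\omega=\Omega$. The symmetric C0IP form on $V_J$ (cf. [6]) is

$$a_h(u,u)=B\Big(\sum_\tau\|F(u)\|_\tau^2-2\sum_e\int_e\{\!\{\pi F(u)\}\!\}\vec n\cdot[\![\nabla u]\!]+\sigma\mathcal J_{J,\Omega}(u)\Big)+m\|u\|_\Omega^2 .\tag{4.1}$$

Here $\pi$ is the elementwise $L^2$ projection onto polynomials of a fixed degree, at least $p$. It gives meaning to the traces when $\boldsymbol T$ is rough, and may be omitted if $\boldsymbol T$ is piecewise polynomial of fixed degree. The inverse trace inequality shows that $a_h\simeq B\mathcal E$ for any fixed, sufficiently large $\sigma$, which we include among the data on which constants depend. This equivalence is all that we use.

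We count operations in exact arithmetic and take the element matrices of $\mathcal E$ as given. As usual, a dense symmetric eigenproblem of size $n$ is charged $O(n^3)$ operations.

**Theorem 2.** *For every $\epsilon>0$ there is a constant $C_\epsilon$, independent of $h,q,B,m$ and of the tensor $\boldsymbol T$ satisfying (2.1), and a symmetric positive-definite preconditioner $\mathcal C$ for (4.1), such that:*

1. *the condition number of the preconditioned system is at most $C_\epsilon$;*
2. *$\mathcal C$ requires at most $C_\epsilon N$ storage and is applied in at most $C_\epsilon N$ operations;*
3. *$\mathcal C$ is constructed in at most $C_\epsilon\big(N\log(2+Bq^4/m)+\min\{q^d,N\}^{1+\epsilon}\big)$ operations.*

After the construction, conjugate gradients thus reduce the energy error by a factor $\delta\le\frac12$ in $O(N\log(1/\delta))$ operations. No relation between $h$ and $q$ is required.

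We first dispose of meshes that do not resolve the wavelength. Since $|\boldsymbol T|\ge d^{-1/2}$, inverse estimates give a constant $C_\star$ such that $\mathcal E\simeq(q^4+\beta)\|\cdot\|_\Omega^2$ when $qh>C_\star$. A multiple of the identity is then an optimal preconditioner. From now on $qh\le C_\star$, so $q^d\le CN$.

Let $c_\star$ be a small constant, fixed in Lemma 11. Let $I$ be the smallest index with $qh_I\le c_\star$, or $I=J$ if there is none. Then $H:=h_I$ satisfies $qH\simeq1$. We treat in turn the scales below $H$, the scale $H$, and the scales above it.

### 4.2 Scales below the wavelength

Put $\Lambda=q^4+\beta$, and define the shifted forms $\mathcal S_{i,\omega}(u)=|u|_{i,\omega}^2+\Lambda\|u\|_\omega^2$ and $\mathcal S_\omega=\mathcal S_{J,\omega}$. These do not involve $\boldsymbol T$, and

$$\mathcal S_\omega\simeq\mathcal E_\omega+q^4\|\cdot\|_\omega^2\le(1+q^4/\beta)\,\mathcal E_\omega .\tag{4.2}$$

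**Lemma 9.** *For every region $\omega$ of $\mathcal T_I$, the form $\mathcal S_\omega$ has a $\frac12$-inverse of cost $Ch^{-d}|\omega|$.*

*Proof.* Let $k=2^s$. Starting from $i=J$, we pass from level $i$ to level $i'=i-s$ as long as $i'\ge I$ and $\Lambda h_{i'}^4\le1$.

For $v\in V_{i'}(\omega)$, the new faces carry no jumps, so $\mathcal S_{i,\omega}(v)\le k\,\mathcal S_{i',\omega}(v)$. For $u\in V_i(\omega)$, let $\Pi u$ be its piecewise affine interpolant on $\mathcal T_{i'}$. Lemma 2(b) gives
$$\mathcal S_{i',\omega}(\Pi u)+h_{i'}^{-4}\|u-\Pi u\|_\omega^2\le C\,\mathcal S_{i,\omega}(u).$$
So Lemma 3 holds with
$$A=\mathcal S_{i,\omega},\qquad S=A+h_{i'}^{-4}\|\cdot\|_\omega^2,\qquad A'=\mathcal S_{i',\omega},\qquad Pv=k^{-1/2}v,$$
with $y=k^{1/2}\Pi u$ and constants $c_1=1$, $c_0=Ck$.

The form $S$ has condition number at most $Ck^4$ in the nodal basis. So does the form on the last level, where $\Lambda h_i^4\ge ck^{-4}$. Both therefore have $\frac12$-inverses of linear cost. In Lemma 4, $w_j\le C_kk^{-jd}h^{-d}|\omega|$ and $n_*\le C\sqrt k$. The series converges for a fixed large $k$. ∎

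### 4.3 Reduction to the wavelength scale

For a vertex $z$ of $\mathcal T_I$, let $\omega_z$ be the union of the simplices containing it. Choose a smooth nonnegative partition of unity $\{\chi_z\}$ on $\overline\Omega$, with $|\nabla^l\chi_z|\le CH^{-l}$ for $l\le p+1$, such that $\chi_z$ vanishes near every simplex not containing $z$. Such a partition exists because the sets where the hat functions are at least $1/(d+1)$ cover $\overline\Omega$ and lie at distance at least $cH$ from those simplices.

Let $I_h$ denote nodal interpolation. For families $\phi=(\phi_z)$ with $\phi_z\in V_J(\omega_z)$, and for $K\in\mathcal T_I$, define
$$P_h\phi=I_h\sum_z\chi_z\phi_z\in V_J,\qquad b_K(v)=H^{-2}\|\nabla v\|_K^2+H^{-4}\|v\|_K^2,$$

$$A_K(\phi)=\sum_{z\in K}\mathcal E_{\omega_z}(\phi_z)+\sum_{\{z,z'\}\subset K}b_K(\phi_z-\phi_{z'}),\qquad M_K(\phi)=\sum_{z\in K}(\mathcal E_{\omega_z}+b_K)(\phi_z).\tag{4.3}$$

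Here and below, a region in the subscript of $A$, $M$ or $b$ means the sum over its simplices, and no subscript means $\Omega$. By Lemma 2(b), $b_K\le C\mathcal S_K$.

**Lemma 10.** *For all families $\phi$, all $K\in\mathcal T_I$ and all regions $D$ of $\mathcal T_I$,*
$$\|P_h\phi\|_K^2\le C\sum_{z\in K}\|\phi_z\|_K^2,\qquad\mathcal E_D(P_h\phi)\le CA_D(\phi),\qquad M_K(\phi)\le C\big(A_K(\phi)+b_K(P_h\phi)\big).$$

*Proof.* The first bound follows by comparing nodal values. It also controls the term with $\beta$ in the second.

Put $g=\sum\chi_z\phi_z$. For any vertex $z_0$ of $K$, we have $g=\phi_{z_0}+\sum_z\chi_z(\phi_z-\phi_{z_0})$ on $K$. By the product rule,
$$\sum_{\tau\subset K}\Big\|F(g)-\sum_z\chi_zF(\phi_z)\Big\|_\tau^2+b_K(g-\phi_{z_0})\le C\sum_{z\in K}b_K(\phi_z-\phi_{z_0}).$$
Also, $[\![\nabla g]\!]=\sum\chi_z[\![\nabla\phi_z]\!]$. This holds on interior faces by continuity, and on $\Gamma_1$ because $\Gamma_1\subset\Gamma_0$.

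It remains to bound the interpolation error. For a polynomial $v$ of degree $p$ on $\tau\in\mathcal T_J$, let $\xi=(I-I_h)(\chi_zv)$. Then
$$\sum_{l=0}^2h^{l-2}|\xi|_{H^l(\tau)}+h^{-1/2}\|\nabla\xi\|_{\partial\tau}\le Ch^{p-1}|\chi_zv|_{H^{p+1}(\tau)}\le C\big(H^{-1}\|\nabla v\|_\tau+H^{-2}\|v\|_\tau\big).$$
The last step uses inverse estimates and the fact that at least one derivative falls on $\chi_z$. Apply this with $v=\phi_z-\phi_{z_0}$, recalling that $I_h\phi_{z_0}=\phi_{z_0}$ and $qh\le C_\star$. We obtain the second bound, and also $b_K(P_h\phi-\phi_{z_0})\le CA_K(\phi)$, which gives the third. ∎

**Lemma 11.** *There are subspaces $X_z\subset V_J(\omega_z)$ of bounded dimension such that each $u\in V_J(\omega_z)$ admits $\phi_z\in X_z$ with*
$$\mathcal S_{\omega_z}(u-\phi_z)\le C\,\mathcal E_{\omega_z}(u).$$
*Bases for all of them can be computed in $CN\log(2+q^4/\beta)$ operations.*

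*Proof.* If $I=J$, take $X_z=V_J(\omega_z)$. Otherwise $qH\le c_\star$. Write $\omega=\omega_z$, and let
$$\Theta(v)=H^{d-4}\sum_yv(y)^2,\qquad G=\mathcal E_\omega+\Theta,$$
where $y$ runs over the vertices of $\mathcal T_I$ in $\omega$. Lemma 2(b) gives $\Theta(v)\le C(|v|_{J,\omega}^2+H^{-4}\|v\|_\omega^2)$, and
$$H^{-4}\|v\|_\omega^2\le C\big(|v|_{J,\omega}^2+\Theta(v)\big)\le C\big(G(v)+q^4\|v\|_\omega^2\big).$$
The last term is absorbed if $c_\star$ is small. Hence $G\simeq\mathcal S_\omega$.

Using Lemma 9 and Chebyshev iteration, form an $\varepsilon$-inverse $\mathcal C_z$ of $G$ with $\varepsilon=\frac12(1+q^4/\beta)^{-1/2}$. Let $X_z$ be the range of $\mathcal C_z\Theta$. It is spanned by the images under $\mathcal C_z$ of boundedly many point evaluations, which gives the stated cost.

Given $u$, take $\phi_z=\mathcal C_z\Theta u$. Then
$$u-\phi_z=G^{-1}\mathcal E_\omega u+(I-\mathcal C_zG)G^{-1}\Theta u .$$
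Since $\mathcal E_\omega\le G$ and $\Theta\le G$, we get $\|u-\phi_z\|_G\le\mathcal E_\omega(u)^{1/2}+\varepsilon\|u\|_G$. Now use (4.2). ∎

Let $A^0$ and $M^0$ denote the forms (4.3) restricted to $X^0=\prod_zX_z$. The form $A^0$ is positive definite because $\beta>0$.

**Lemma 12.** $\ \mathcal E^{-1}\simeq\mathcal S^{-1}+P_h(A^0)^{-1}P_h^\top$.

*Proof.* The upper bounds required in Lemma 3 follow from (4.2) and Lemma 10. Given $u\in V_J$, take $\phi_z$ from Lemma 11 and put $\psi_z=u|_{\omega_z}-\phi_z$. Then
$$A(\psi)\le C\sum_z\mathcal S_{\omega_z}(\psi_z)\le C\mathcal E(u).$$
The family $(u|_{\omega_z})$ has $A$-energy at most $C\mathcal E(u)$, so $A(\phi)\le C\mathcal E(u)$. Finally, $u-P_h\phi=P_h\psi$, and (4.2) and Lemma 10 give $\mathcal S(P_h\psi)\le C\mathcal E(u)$. ∎

### 4.4 Scales above the wavelength

An *element system* on a mesh consists of a finite-dimensional space $X_z$ for each vertex and, for each simplex $K$, two positive-semidefinite forms $A_K$ and $M_K$ on $\prod_{z\in K}X_z$. We require that:

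* $M_K$ is block diagonal with respect to the vertices;
* $A_K\le(d+1)M_K$;
* $A=\sum_KA_K$ is positive definite.

The forms (4.3) make $X^0$ an element system on $\mathcal T_I$.

Fix $k=2^s$ and $\theta=k^{-2}$. **From now on, $c$ and $C$ are independent of $k$ and of the level.** Given an element system on $\mathcal T_i$ with $i\ge s$, we define one on $\mathcal T_{i-s}$ as follows.

For a vertex $Z$ of $\mathcal T_{i-s}$, let $\omega_Z$ be its patch and $\lambda_Z$ its hat function. Put $X(\omega_Z)=\prod_{z\in\omega_Z}X_z$. On a complement of $\ker M_{\omega_Z}$, which is contained in $\ker A_{\omega_Z}$, solve the eigenproblem $A_{\omega_Z}x=\lambda M_{\omega_Z}x$. Let $X'_Z$ be the span of the eigenvectors with $\lambda<\theta$.

For families $\phi_Z\in X(\omega_Z)$ and simplices $K'\in\mathcal T_{i-s}$, define
$$(P\phi)_z=\sum_Z\lambda_Z(z)(\phi_Z)_z,\qquad M'_{K'}(\phi)=\sum_{Z\in K'}(A_{K'}+\theta M_{K'})(\phi_Z),$$
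$$A'_{K'}(\phi)=\sum_{Z\in K'}A_{K'}(\phi_Z)+\theta\sum_{\{Z,Z'\}\subset K'}M_{K'}(\phi_Z-\phi_{Z'}).$$
Thus the local pieces are kept as separate unknowns, and their mismatch is penalized. This prevents linear dependence among the coarse functions from creating spurious low modes.

**Lemma 13.** *For all families $\phi$,*

$$A_{K'}(P\phi)\le CA'_{K'}(\phi),\qquad\theta M_{K'}(P\phi)\le M'_{K'}(\phi)\le C\big(A'_{K'}(\phi)+\theta M_{K'}(P\phi)\big).\tag{4.4}$$

*The forms $A',M'$ make $\prod_ZX'_Z$ an element system. Moreover, $A$, $S=A+\theta M$, $A'$ and $P$ satisfy Lemma 3 with $c_0,c_1\le C$.*

*Proof.* Let $K\subset K'$ be a simplex of $\mathcal T_i$. Fix vertices $z_0$ of $K$ and $Z_0$ of $K'$. For $z\in K$,
$$(P\phi)_z=\sum_Z\lambda_Z(z_0)(\phi_Z)_z+\sum_Z\big(\lambda_Z(z)-\lambda_Z(z_0)\big)(\phi_Z-\phi_{Z_0})_z .$$
The first sum is a convex combination with weights independent of $z$. In the second, the coefficients are at most $C/k$. Using $A_K\le(d+1)M_K$ and the block-diagonal structure of $M_K$, we obtain the first bound in (4.4). The other two follow from convexity at each vertex, which gives
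$$M_{K'}(P\phi)\le\sum_ZM_{K'}(\phi_Z),\qquad M_{K'}(\phi_Z-P\phi)\le\sum_{Z'}M_{K'}(\phi_Z-\phi_{Z'}).$$

Clearly $A'_{K'}\le(d+1)M'_{K'}$. Suppose that $\phi_Z\in X'_Z$ and $A'(\phi)=0$. By (4.4), $P\phi=0$, and then $M'(\phi)=0$. So $M_{\omega_Z}(\phi_Z)=0$ for every $Z$, and $\phi=0$. Hence we have an element system.

Given $x$, split $x|_{\omega_Z}=\phi_Z+\psi_Z$, where $\phi_Z\in X'_Z$ and $\psi_Z$ lies in the span of the other eigenvectors and $\ker M_{\omega_Z}$. Then
$$\theta M_{\omega_Z}(\psi_Z)\le A_{\omega_Z}(\psi_Z)\le A_{\omega_Z}(x),$$
so $A'(\psi)\le(d+1)M'(\psi)\le CA(x)$. The family $(x|_{\omega_Z})$ has $A'$-energy $(d+1)A(x)$, so $A'(\phi)\le CA(x)$. Finally, $x-P\phi=P\psi$, and (4.4) gives $S(P\psi)\le CM'(\psi)\le CA(x)$. ∎

Iterating from $X^0$, we obtain element systems $(X^j,A^j,M^j)$ on $\mathcal T_{I-js}$ for $0\le j\le j_*=\lfloor I/s\rfloor$.

### 4.5 The dimension of the coarse spaces

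Let $n_j=\max_z\dim X_z^j$. For a region $D$ of $\mathcal T_{I-js}$, let $\mathcal N_j(D,t)$ be the largest dimension of a subspace on which $A_D^j-tM_D^j$ is negative definite. This number increases with $t$. It is subadditive over partitions of $D$, because the negative index of a sum of forms is at most the sum of their negative indices. By construction,

$$\dim X_Z^j=\mathcal N_{j-1}(\omega_Z,\theta).\tag{4.5}$$

The next lemma is the only place where Theorem 1 is used.

**Lemma 14.** *There is $C_1\ge2$, independent of $k$, such that $n_j\le C(C_1k)^{jd/3}$ for all sufficiently large $k$ and all $j\le j_*$.*

*Proof.* *Step 1: a single simplex.* Let $D\in\mathcal T_i$, where $i\le I$ and $qh_i\ge\rho_0$. We claim that

$$\mathcal N_0(D,t)\le2\qquad\text{if }t\le c\,(qh_i)^{-3}.\tag{4.6}$$

Consider a subspace on which $A_D^0(\phi)<tM_D^0(\phi)$ for $\phi\ne0$, and put $u=P_h\phi|_D$. For small $t$, the third bound of Lemma 10 gives $A_D^0(\phi)<Ct\,b_D(u)$. So $\phi\mapsto u$ is injective, and $\mathcal E_D(u)\le Ct\,b_D(u)$.

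Let $W$ be given by Lemma 2(a), and let $\mathcal R$ be the left side of (3.1) for the pair $(u,W)$. Since $qh\le C_\star$ and $qH\simeq1$,
$$\mathcal R\le C\mathcal E_D(u),\qquad b_D(u)\le C\big(q^4\|u\|_D^2+q^2\|W\|_D^2+\mathcal R\big).$$
For small $t$ it follows that
$$\mathcal R\le Ct\big(q^4\|u\|_D^2+q^2\|W\|_D^2\big)$$
on the whole subspace. Theorem 1, with $L=h_i$, shows that its dimension is at most two.

*Step 2: a patch.* Let $\omega$ be a vertex patch of $\mathcal T_{I-js}$, with $j\ge1$, and let $t\le\theta$. Take the coarsest level $i\ge I-js$ for which $t\le c(qh_i)^{-3}$. Either $i=I-js$ and $qh_i\simeq k^j$, or $qh_i\simeq t^{-1/3}$. For large $k$, in both cases $i\le I$ and $qh_i\ge\rho_0$. Partitioning $\omega$ into simplices of $\mathcal T_i$ and using (4.6), we get

$$\mathcal N_0(\omega,t)\le C\big(1+k^{jd}t^{d/3}\big).\tag{4.7}$$

*Step 3: comparing levels.* Suppose that $A_D^{l+1}(\phi)<tM_D^{l+1}(\phi)$ for all nonzero $\phi$ in a subspace, with $t\le c$. By the last inequality in (4.4), $A_D^{l+1}(\phi)<Ct\theta M_D^l(P\phi)$. So $P$ is injective on the subspace. By the first inequality in (4.4), $A_D^l(P\phi)<C_1t\theta M_D^l(P\phi)$. Hence
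$$\mathcal N_{l+1}(D,t)\le\mathcal N_l(D,C_1\theta t)\qquad\text{for }t\le c .$$
Take $k$ so large that $\theta\le c$ and $C_1\theta\le1$. This bound can then be iterated, and (4.5) and (4.7) give, for $j\ge1$,
$$\dim X_Z^j\le\mathcal N_0\big(\omega_Z,(C_1\theta)^{j-1}\theta\big)\le C\big(1+k^{jd}(C_1k^{-2})^{jd/3}\big)\le C(C_1k)^{jd/3}.$$
The case $j=0$ is Lemma 11. ∎

### 4.6 Proof of Theorem 2

Apply Lemma 4 to $A^0,\dots,A^{j_*}$. By Lemma 13, $n_*$ is independent of $k$. Since
$$\theta M^j\le A^j+\theta M^j\le(d+2)M^j,$$
a $\frac12$-inverse of $A^j+\theta M^j$ is given by $O(k)$ Chebyshev steps, preconditioned by the block-diagonal matrix $M^j$. The last level has at most $C_k$ vertices and is solved by dense Cholesky factorization.

Level $j$ has at most $Cq^dk^{-jd}$ vertices, and $n_{j+1}\le C_kn_j$. So its storage, and its cost $w_j$, are at most $C_kq^dk^{-jd}n_j^2$. By Lemma 14, a $\frac12$-inverse $\mathcal C^0$ of $A^0$ costs at most
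$$C_kq^d\sum_{j\ge0}\big(n_*C_1^{2d/3}k^{-d/3}\big)^j .$$
For a fixed large $k$, this is at most $C_kq^d\le C_kN$.

Let $\mathcal C_{\mathcal S}$ be the $\frac12$-inverse of $\mathcal S$ from Lemma 9, and define
$$\mathcal C=\mathcal C_{\mathcal S}+P_h\,\mathcal C^0P_h^\top .$$
Lemma 12 gives assertion 1. The spaces $X_z$ have bounded dimension and their patches have bounded overlap, so $P_h$ has $O(N)$ nonzero entries. This gives assertion 2.

Building $X^0$, $A^0$, $M^0$ and $P_h$ costs $CN\log(2+Bq^4/m)$ by Lemma 11. On level $j$, the eigenproblems, factorizations and matrix products cost $C_kn_j^3$ per vertex. Since $k^{j_*}\le Cq$, their total cost is at most
$$C_k\sum_{j\le j_*}q^dk^{-jd}(C_1k)^{jd}\le C_kq^dC_1^{j_*d}\le C_k\,q^{d(1+\log C_1/\log k)} .$$
Choose $k$ so that also $\log C_1/\log k\le\epsilon$. As $q^d\le CN$, assertion 3 follows. ∎

**Remark 2.** The nonsymmetric C0IP form obtained by reversing the sign of one consistency term in (4.1) is coercive and continuous with respect to $B\mathcal E$, for any fixed $\sigma>0$. GMRES preconditioned by $\mathcal C$, in the inner product $\mathcal C^{-1}$, therefore also converges uniformly. A nonsymmetric form is used in [11], with the penalty weight $1/(q^3h)$. That weight corresponds to $\sigma=1/(Bq^3)$, and our constants depend on $\sigma$.

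## 5 Conclusions

Although its low-energy modes are waves, the smectic density equation can be solved as efficiently as a standard elliptic problem, up to a nearly linear setup cost. The reason is a rigidity property that uses only the symmetry, the trace and the boundedness of the order tensor. The preconditioner needs no knowledge of the layer direction, the phase or the defect set. Its bounds hold uniformly over any bounded family of tensors, such as one produced by an outer nonlinear iteration.

The results have several limits. They concern the positive-definite problem (1.1), and not the possibly indefinite Newton systems of the full models. We cover free, simply supported and clamped boundary parts in any combination, but not the fourth type in [11], where $\nabla u$ is prescribed and $u$ is not. Theorem 2 concerns the solution of the discrete system, and does not change the mesh size needed for a given accuracy. Finally, the constant in Theorem 1 comes from a compactness argument and is not explicit, and we have not tested the method numerically.

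## References

1. O. Axelsson and P. S. Vassilevski, Algebraic multilevel preconditioning methods I, *Numer. Math.* 56 (1989).
2. J. M. Ball and S. J. Bedford, Discontinuous order parameters in liquid crystal theories, *Mol. Cryst. Liq. Cryst.* 612 (2015).
3. P. Bastian, R. Scheichl, L. Seelinger and A. Strehlow, Multilevel spectral domain decomposition, arXiv:2106.06404.
4. H. P. Boas and E. J. Straube, Integral inequalities of Hardy and Poincaré type, *Proc. Amer. Math. Soc.* 103 (1988).
5. A. Brandt and I. Livshits, Wave-ray multigrid method for standing wave equations, *Electron. Trans. Numer. Anal.* 6 (1997).
6. S. C. Brenner and L.-Y. Sung, $C^0$ interior penalty methods for fourth order elliptic boundary value problems on polygonal domains, *J. Sci. Comput.* 22/23 (2005).
7. S. C. Brenner and L.-Y. Sung, Multigrid algorithms for $C^0$ interior penalty methods, *SIAM J. Numer. Anal.* 44 (2006).
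8. I. Drelichman and R. G. Durán, Improved Poincaré inequalities with weights, *J. Math. Anal. Appl.* 347 (2008).
9. Y. Efendiev, J. Galvis, R. Lazarov and J. Willems, Robust domain decomposition preconditioners for abstract symmetric positive definite bilinear forms, *ESAIM M2AN* 46 (2012).
10. P. E. Farrell, A. Hamdan and S. P. MacLachlan, A new mixed finite-element method for $H^2$ elliptic problems, *Comput. Math. Appl.* 128 (2022).
11. P. E. Farrell, A. Hamdan and S. P. MacLachlan, Finite-element discretization of the smectic density equation, arXiv:2207.12916.
12. G. Friesecke, R. D. James and S. Müller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, *Comm. Pure Appl. Math.* 55 (2002).
13. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001 (for the interior estimates in Section 3).
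14. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1990 (for Holmgren's theorem).
15. W. Hu, G. Ji and X. Li, Energy stability and error estimates for a second-order structure-preserving exponential integrator method for smectic-A liquid crystals, arXiv:2609.21175.
16. R. Hurri-Syrjänen, An improved Poincaré inequality, *Proc. Amer. Math. Soc.* 120 (1994).
17. S. C. Brenner and L. R. Scott, *The Mathematical Theory of Finite Element Methods*, Springer, 2008 (for the interpolation and inverse estimates).
18. O. A. Karakashian and F. Pascal, A posteriori error estimates for a discontinuous Galerkin approximation of second-order elliptic problems, *SIAM J. Numer. Anal.* 41 (2003).
19. R. Kyng, Y. T. Lee, R. Peng, S. Sachdeva and D. A. Spielman, Sparsified Cholesky and multigrid solvers for connection Laplacians, *Proc. STOC* (2016).
20. L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, *Comm. Pure Appl. Math.* 38 (1985).
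21. S. V. Nepomnyaschikh, Decomposition and fictitious domains methods for elliptic boundary value problems, in *Fifth International Symposium on Domain Decomposition Methods for Partial Differential Equations*, SIAM, 1992.
22. M. Y. Pevnyi, J. V. Selinger and T. J. Sluckin, Modeling smectic layers in confined geometries: order parameter and defects, *Phys. Rev. E* 90 (2014), 032507.
23. N. Spillane, V. Dolean, P. Hauret, F. Nataf, C. Pechstein and R. Scheichl, Abstract robust coarse spaces for systems of PDEs via generalized eigenproblems in the overlaps, *Numer. Math.* 126 (2014).
24. J. Willems, Robust multilevel methods for general symmetric positive definite operators, *SIAM J. Numer. Anal.* 52 (2014).
25. J. Xia and P. E. Farrell, Variational and numerical analysis of a Q-tensor model for smectic-A liquid crystals, *ESAIM M2AN* 57 (2023).
26. J. Xia, S. MacLachlan, T. J. Atherton and P. E. Farrell, Structural landscapes in geometrically frustrated smectics, *Phys. Rev. Lett.* 126 (2021), 177801.
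27. S. Zhang and J. Xu, Optimal solvers for fourth-order PDEs discretized on unstructured grids, *SIAM J. Numer. Anal.* 52 (2014).
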